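\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,natbib,fullpage}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Gravitational-wave sensitivity curves for finite observing times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reading a signal-to-noise ratio from a plot of characteristic strain assumes an observation of many wave periods. Pulsar timing arrays do not satisfy this assumption. We derive rules that hold for any observing time, with a polynomial trend fitted to the data. We give the exact noise curve in closed form for power-law noise, and sharp bounds on the error of the usual rule for any noise of bounded spectral slope. Our main result concerns stochastic backgrounds. When the background and the noise are sums of power laws, with the background the steeper, every signal-to-noise eigenvalue lies between the values of the ratio of the two spectra at two explicit frequencies, given by zeros of Bessel functions. This bounds the optimal detection probability at any signal strength. For a background of supermassive black-hole binaries in white noise, it fixes the detectable amplitude to $\pm7\%$.
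\end{abstract}

\section{Introduction}

Pulsar timing arrays (PTAs) have reported evidence for gravitational waves (GWs) with periods comparable to the length of their data sets \citep{Agazie}. Their reach is commonly summarised, along with that of other detectors, on a sensitivity-curve plot. In the convention set out by \citet{MCB}, a source is drawn with characteristic strain $h_\mathrm{c}=2f|\tilde h|$ and a detector with amplitude $h_n=(fS_n)^{1/2}$, where $S_n$ is the one-sided noise power spectral density (PSD). The signal-to-noise ratio (SNR) then follows from
\begin{equation}\label{eq:old}
\varrho_\infty^2=\int \rmd(\log f)\,\left[\frac{h_\mathrm{c}(f)}{h_n(f)}\right]^2 ,
\end{equation}
which we call the area rule. It treats different frequencies as independent, which is only true for an infinitely long observation. The same limit underlies the power-law-integrated curves of \citet{Thrane} and their strong-signal extensions \citep{Siemens,Schmitz}.

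Several authors have gone beyond this limit. The loss of power to the timing-model fit is known analytically for white noise \citep{Blandford,MTG,Allen}. \citet{Hazboun} computed it numerically for red noise. To obtain curves for backgrounds they neglected correlations between frequencies, and found agreement with the full calculation to tens of percent. These correlations can be kept in numerical likelihoods \citep{Crisostomi,Deng}, and \citet{Allen} gave the covariance matrix for sums of power laws in closed form. That matrix is infinite, and must still be truncated and inverted to find a sensitivity. We know of no rule for reading a finite-time sensitivity from the plot with a proven error.

In this work, we provide such rules. The exact noise curve for power-law noise is (\ref{eq:bessel}). The error of the area rule for general noise is bounded in (\ref{eq:error}). The main result is (\ref{eq:main}), which replaces the integral over frequency by readings of the ordinary plot at discrete frequencies, and bounds the signal in every independent mode of the data from both sides.

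We construct the finite-time noise curve in section \ref{sec:param} and treat the different types of source in section \ref{sec:sources}. The results are applied to PTAs in section \ref{sec:pta}. The properties of Bessel functions that we need are derived in appendices \ref{app:a} and \ref{app:b}.

\section{Signal parametrization for a finite observation}\label{sec:param}

\subsection{Preliminaries}

We take the data to be recorded continuously for $|t|<T/2$,
\begin{equation}
s(t)=n(t)+h(t)+\sum_{l=0}^{m-1}\xi_l t^l ,
\end{equation}
where the $\xi_l$ are unknown. For a pulsar, $m=3$ accounts for the phase, spin and spin-down. The noise is Gaussian with zero mean and known PSD. All PSDs refer to the detector output, and are extended as even functions of $f$. We assume that the local spectral index satisfies
\begin{equation}\label{eq:index}
\gamma_-\le-\frac{\rmd\log S_n}{\rmd\log f}\le\gamma_+<2m+1
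\end{equation}
for some constants $\gamma_\pm$.

A filter $K(t)$ is \emph{admissible} if it is smooth, has compact support in $|t|<T/2$, and is orthogonal to the fitted polynomials. The outputs $\int\rmd t\,Ks$ of these filters are the data that survive the fit. An admissible filter is the $m$-th derivative of a smooth function of compact support, so its Fourier transform is
\begin{equation}
\tilde K(f)=x^mF(x),\qquad x=\pi fT,\qquad F\in\D .
\end{equation}
Here $\D$ is the set of Fourier transforms of smooth functions compactly supported in $(-1,1)$. By the Paley--Wiener theorem, these are the entire functions of exponential type less than $1$ that decay faster than any power on the real axis. For any PSD $S$ we write
\begin{equation}
Q_S[K]=\int_{-\infty}^{\infty}\rmd f\;S(f)\,|\tilde K(f)|^2 .
\end{equation}
The noise variance of the filter output is $Q_{S_n}[K]/2$. This is finite by (\ref{eq:index}), even when the total noise power diverges \citep[cf.][]{vHL}.

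Applying the Gram--Schmidt process to a countable dense set of real admissible filters gives filters $e_j$ whose noise outputs are independent with unit variance. By the Cauchy--Schwarz inequality, the optimal SNR for a known waveform is
\begin{equation}\label{eq:snr}
\varrho^2=\sum_j\left[\int\rmd t\;e_j(t)h(t)\right]^2 .
\end{equation}

\subsection{The finite-time noise curve}

We define an effective PSD $S_T$ and a transmission $\Tr$ by
\begin{equation}\label{eq:ST}
\frac{1}{S_T(f)}=\frac1T\sup_K\frac{|\tilde K(f)|^2}{Q_{S_n}[K]}=\frac{1}{2T}\sum_j|\tilde e_j(f)|^2,\qquad \Tr(f)=\frac{S_n(f)}{S_T(f)} ,
\end{equation}
where complex filters are allowed. The function $1/S_T$ is the continuous-time form of the inverse-noise-weighted transmission function of \citet{Hazboun}, and $S_T$ is a minimum-variance spectrum in the sense of \citet{Capon}.

For a stationary signal with one-sided PSD $S_h$, the $j$-th term of (\ref{eq:snr}) has mean $\int_0^\infty\rmd f\,S_h|\tilde e_j|^2$. For a transient, we integrate (\ref{eq:snr}) over the arrival time and divide by $T$. By Parseval's theorem this gives the same expression with $S_h=2|\tilde h|^2/T$. Denoting either average by angle brackets, and summing over $j$,
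\begin{equation}\label{eq:area}
\langle\varrho^2\rangle=2T\int_0^\infty\rmd f\;g(f)\,\Tr(f),\qquad g(f)=\frac{S_h(f)}{S_n(f)} .
\end{equation}
For a transient this is (\ref{eq:old}) with $h_n^2$ replaced by $fS_T$. The area rule is therefore exact on average, for every $T$, once $S_T$ is known.

\subsection{Power-law noise}

Let $S_n\propto f^{-\gamma}$, and put $\alpha=m-\gamma/2$ and $\nu=\alpha-1/2>-1$. Then
\begin{equation}
\Tr=\pi x^{2\alpha}\sup_{F\in\D}\frac{|F(x)|^2}{\int_{-\infty}^\infty\rmd y\,|y|^{2\alpha}|F(y)|^2} .
\end{equation}
Write $F=F_0+xF_1$ with $F_0$ and $F_1$ even. The denominator becomes $2\|F_0\|_\nu^2+2\|F_1\|_{\nu+1}^2$, where
\begin{equation}
\|F\|_\nu^2=\int_0^\infty\rmd x\;x^{2\nu+1}|F(x)|^2 .
\end{equation}
We show in appendix \ref{app:a} that, for even functions,
\begin{equation}\label{eq:kernel}
\sup_{F}\frac{|F(x)|^2}{\|F\|_\nu^2}=x^{-2\nu}\int_0^1\rmd r\;rJ_\nu^2(xr) .
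\end{equation}
The two parities are orthogonal, so their suprema add, giving $\Tr=(\pi x/2)\int_0^1\rmd r\,r[J_\nu^2(xr)+J_{\nu+1}^2(xr)]$. Using $\int_0^1\rmd r\,rJ_\nu^2(xr)=(J_\nu^2-J_{\nu-1}J_{\nu+1})/2$ and the recurrence relation, we find that $\Tr$ equals
\begin{equation}\label{eq:bessel}
\Tr_\alpha(x)=\frac{\pi x}{2}\left[J_{\alpha-1/2}^2(x)+J_{\alpha+1/2}^2(x)\right]-\pi\alpha\,J_{\alpha-1/2}(x)J_{\alpha+1/2}(x) .
\end{equation}
As a mathematical object, this is the reproducing kernel of a homogeneous space of \citet{deBranges}, which \citet{DvZ} applied to fractional Brownian motion.

The noise and the fit enter only through $\alpha$: raising $\gamma$ by two has the same effect on $\Tr$ as fitting one term fewer. When $\alpha=M$ is a non-negative integer, $\Tr_M$ is thus the white-noise transmission with the first $M$ Legendre polynomials removed \citep[e.g.,][]{Allen},
\begin{equation}\label{eq:legendre}
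\Tr_M(x)=1-\frac{\pi}{2x}\sum_{l=0}^{M-1}(2l+1)J_{l+1/2}^2(x) .
\end{equation}

\subsection{General noise}

For other spectra we consider the cumulative transmission
\begin{equation}
N(f)=2T\int_0^f\rmd f'\;\Tr(f') ,
\end{equation}
writing $N_\alpha$ when $\Tr=\Tr_\alpha$. We now show that $N$ increases when the noise is made redder.

Suppose that $S_1/S_2$ is non-increasing for positive frequencies, and scale $S_1$ so that the two spectra agree at $f$. Then $S_1\ge S_2$ below $f$ and $S_1\le S_2$ above it. For every filter, the fraction of $Q_S[K]$ that comes from $|f'|<f$ is therefore at least as large for $S_1$ as for $S_2$.

On a finite-dimensional space $V$ of filters, this fraction is a ratio of quadratic forms. By the min--max principle, each of its eigenvalues is at least as large for $S_1$, and so is their sum. That sum is $\sum_j\int_0^f\rmd f'\,S|\tilde e_j|^2$, taken over an orthonormal basis of $V$. By (\ref{eq:ST}), its supremum over $V$ is $N(f)$, which proves the claim. The argument is a relative of Markov's theorem on the zeros of orthogonal polynomials \citep[section 6.12]{Szego}.

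Under (\ref{eq:index}), $S_n$ is redder than $f^{-\gamma_-}$ and less red than $f^{-\gamma_+}$. Hence, for all $f$ and $T$,
\begin{equation}\label{eq:compare}
N_{m-\gamma_-/2}(f)\le N(f)\le N_{m-\gamma_+/2}(f) .
\end{equation}
Both bounds are attained by power laws. The same comparison shows that $N_\alpha$ is non-increasing in $\alpha$.

\section{Types of source}\label{sec:sources}

We consider monochromatic sources, broadband sources of known form, and stochastic backgrounds in turn.

\subsection{Monochromatic sources}

A sinusoid with root-mean-square amplitude $h_0$ and random phase is a stationary signal, so (\ref{eq:area}) gives $\langle\varrho^2\rangle=2Th_0^2/S_T(f)$. No other noise curve can make the area rule exact, since these sources probe each frequency separately. For power-law noise and $x\ll1$,
\begin{equation}
\Tr_\alpha(x)\simeq\frac{\pi x^{2\alpha}}{4^\alpha(2\alpha+1)\,\Gamma(\alpha+1/2)^2} ,
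\end{equation}
so there is no cut-off at $f=1/T$, and $S_T\propto f^{-2m}$ whatever the value of $\gamma$.

A common approximation is to divide $S_n$ by the white-noise transmission \citep[equation 24]{Hazboun}. This gives $f^{-2m-\gamma}$ instead. For $m=3$, $\gamma=4$ and $f=1/T$, the exact transmission is $\Tr_1(\pi)=1$, whereas the approximation gives $\Tr_3(\pi)=1-3/\pi^2-45/\pi^4\approx0.23$.

For a sum of power laws $S_n=\sum_jB_jf^{-q_j}$, we have $S_T=T\inf_KQ_{S_n}[K]/|\tilde K(f)|^2$. The infimum of a sum is at least the sum of the infima, so
\begin{equation}\label{eq:super}
S_T(f)\ge\sum_j\frac{B_jf^{-q_j}}{\Tr_{m-q_j/2}(\pi fT)} .
\end{equation}

\subsection{Broadband sources}

A non-increasing $g$ is a positive superposition of step functions. Equations (\ref{eq:area}) and (\ref{eq:compare}) then give
\begin{equation}
2T\int_0^\infty\rmd f\;g\,\Tr_{m-\gamma_-/2}\;\le\;\langle\varrho^2\rangle\;\le\;2T\int_0^\infty\rmd f\;g\,\Tr_{m-\gamma_+/2} .
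\end{equation}

We can also bound the error of the original rule, $\varrho_\infty^2=2T\int_0^\infty\rmd f\,g$, for sources of other shapes. Suppose that $\gamma_+\le2m$, and let $M=\lceil m-\gamma_-/2\rceil$. Then $N_M\le N\le N_0=2Tf$. Each term subtracted in (\ref{eq:legendre}) is non-negative and removes a total of one from $N_M$, because $\int_0^\infty\rmd x\,J_{l+1/2}^2/x=1/(2l+1)$. The deficit $D(f)=2Tf-N(f)$ therefore lies between $0$ and $M$.

For integrable $g$ of bounded variation, integration by parts gives $\varrho_\infty^2-\langle\varrho^2\rangle=-\int D\,\rmd g$. If $V_\uparrow$ and $V_\downarrow$ are the total rise and the total fall of $g$, it follows that
\begin{equation}\label{eq:error}
-MV_\uparrow\le\varrho_\infty^2-\langle\varrho^2\rangle\le MV_\downarrow .
\end{equation}
For a source with a single peak, the error is at most $Mg_{\max}$. The fractional error is then at most $M/(2T\Delta f)$, where $\Delta f=\int\rmd f\,g/g_{\max}$ is the bandwidth. The constant cannot be reduced: it is approached in white noise when $g$ is constant from zero up to a frequency much greater than $1/T$.

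\subsection{Stochastic backgrounds}\label{sec:stoch}

A background has no known waveform, and its detectability is not determined by $\langle\varrho^2\rangle$. What is needed is the set of signal-to-noise eigenvalues \citep[e.g.,][]{Tegmark},
\begin{equation}\label{eq:lambda}
\lambda_k=\sup_{\dim V=k}\;\min_{K\in V\setminus\{0\}}\frac{Q_{S_h}[K]}{Q_{S_n}[K]},\qquad k=1,2,\ldots ,
\end{equation}
where $V$ is a space of admissible filters. With the usual convention for backgrounds, $h_\mathrm{c}^2=fS_h$, the function $g=(h_\mathrm{c}/h_n)^2$ can be read directly from the plot. We shall bound each $\lambda_k$ by two such readings.

Let the spectra be finite sums with positive coefficients,
\begin{equation}
S_h=\sum_iA_if^{-p_i},\quad p_-\le p_i\le p_+,\qquad S_n=\sum_jB_jf^{-q_j},\quad q_-\le q_j\le q_+ ,
\end{equation}
where $p_\pm$ and $q_\pm$ are the extreme indices present. We assume that
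\begin{equation}\label{eq:hyp}
q_+\le p_-,\qquad q_-<p_-,\qquad \max(p_+,q_++2)<2m+1 .
\end{equation}
The first two conditions say that the background is steeper than the noise, so that $g$ decreases strictly to zero.

For $q<p<2m+1$, define \emph{reference frequencies} $f_k(p,q)=x_k(p,q)/(\pi T)$ by
\begin{equation}\label{eq:xk}
[x_k(p,q)]^{p-q}=\inf_{\substack{V\subset\D\\ \dim V=k}}\;\max_{F\in V\setminus\{0\}}\frac{\int\rmd x\,|x|^{2m-q}|F|^2}{\int\rmd x\,|x|^{2m-p}|F|^2} .
\end{equation}
These are explicit when $p-q$ is $2$ or $4$. With $\nu=m-(p+1)/2$, we show in appendix \ref{app:a} that $x_k(p,q)$ is the $k$-th positive zero of
\begin{equation}\label{eq:zeros}
\begin{cases}J_\nu J_{\nu+1}, & p-q=2,\\ W_\nu W_{\nu+1}, & p-q=4,\end{cases}
\qquad\text{where}\quad W_\nu=J_\nu I_{\nu+1}+J_{\nu+1}I_\nu .
\end{equation}
In both cases, the large-argument forms of the Bessel functions give
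\begin{equation}\label{eq:asym}
f_k(p,q)=\frac{1}{2T}\left[k+m-\frac12-\frac{p+q}{4}+o(1)\right],\qquad k\to\infty .
\end{equation}

Choose two pairs $(p,q)$ and $(p',q')$, each with difference $2$ or $4$, such that
\begin{equation}\label{eq:pairs}
p_+\le p<2m+1,\quad q_+\le q,\qquad p'\le p_-,\quad q'\le q_- .
\end{equation}
The last condition in (\ref{eq:hyp}) ensures that this is possible. Fix a frequency $f_*>0$ and let $u=|f|/f_*$. Let $a_i$ and $b_j$ be the fractions that the individual power laws contribute to $S_h(f_*)$ and $S_n(f_*)$. Each set of fractions sums to one, so
\begin{equation}\label{eq:mix}
\frac{S_h(f)-g(f_*)S_n(f)}{S_h(f_*)}=\sum_{i,j}a_ib_j\left(u^{-p_i}-u^{-q_j}\right) .
\end{equation}
For every $u>0$, the function $t\mapsto u^{-t}$ is convex. The slope of a chord therefore does not decrease when either end is moved to the right. Since $p_i\ge q_j$,
\begin{equation}
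\frac{p_i-q_j}{p'-q'}\left(u^{-p'}-u^{-q'}\right)\le u^{-p_i}-u^{-q_j}\le\frac{p_i-q_j}{p-q}\left(u^{-p}-u^{-q}\right) .
\end{equation}
This holds on both sides of $u=1$. Substituting into (\ref{eq:mix}) and integrating against $|\tilde K|^2$, there are constants $C,C'>0$ such that, for all filters,
\begin{equation}\label{eq:forms}
C'\left(Q_{u^{-p'}}-Q_{u^{-q'}}\right)\le Q_{S_h}-g(f_*)Q_{S_n}\le C\left(Q_{u^{-p}}-Q_{u^{-q}}\right) .
\end{equation}

First take $f_*=f_k(p,q)$. If $\lambda_k>g(f_*)$, the middle form in (\ref{eq:forms}) is positive definite on some $k$-dimensional space, and so is the right-hand form. On this space, the maximum of the ratio in (\ref{eq:xk}) is less than $(\pi f_*T)^{p-q}$, which contradicts the choice of $f_*$. Hence $\lambda_k\le g(f_*)$.

Next take any $f_*>f_k(p',q')$. By (\ref{eq:xk}), the left-hand form is positive definite on some $k$-dimensional space. So is the middle form, and hence $\lambda_k\ge g(f_*)$.

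Letting $f_*$ decrease to $f_k(p',q')$, we obtain our main result. \emph{Under the conditions (\ref{eq:hyp}) and (\ref{eq:pairs}), for every $k\ge1$, every $T$ and all amplitudes $A_i$ and $B_j$,}
\begin{equation}\label{eq:main}
g\big(f_k(p',q')\big)\;\le\;\lambda_k\;\le\;g\big(f_k(p,q)\big) .
\end{equation}
The frequencies do not depend on the amplitudes, so one set of marks on the frequency axis serves for a whole family of sources and detectors. The bounds coincide, and so are attained, for single power laws whose indices differ by $2$ or $4$.

Parts of this picture are known in other settings. The equality cases include the eigenvalues of polynomially detrended Brownian motion and its integrals \citep{Ai,Petrova}. \citet{Carneiro} found $x_1(p,q)$ whenever $p-q$ is an even integer. For fractional and mixed fractional Brownian motion, the eigenvalues have been expressed through frequencies whose behaviour is known as $k\to\infty$ \citep{CK,CKM}. The convexity step is the one used to compare Gini means \citep{DL}. The new feature of (\ref{eq:main}) is that it applies to sums of power laws with non-integer indices and holds for every mode, including the first few, which carry most of the signal in a PTA.

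\section{Pulsar timing arrays}\label{sec:pta}

\subsection{Detection probability}\label{sec:prob}

Consider pulsars with a common span and noise PSDs $\sigma_I^2S_n$, and a Gaussian background with overlap matrix $\Gamma_{IJ}$ \citep{HD}, normalised to $\Gamma_{II}=1$. By (\ref{eq:main}), $\lambda_k\to0$, so the operator defined by $Q_{S_h}$ relative to $Q_{S_n}$ is compact and has a complete set of eigenfilters. Their outputs $y_{Ik}$ contain all the information in the fitted data. They are independent for different $k$, with covariance
\begin{equation}
\langle y_{Ik}y_{Jk}\rangle=\sigma_I^2\delta_{IJ}+\lambda_k\Gamma_{IJ} .
\end{equation}
The null hypothesis may be either no background, or a process with the same spectrum that is uncorrelated between pulsars. These replace $\Gamma_{IJ}$ by $0$ and $\delta_{IJ}$ respectively.

For $0\le\eta\le1$, replace $y_{Ik}$ by $\eta^{1/2}y_{Ik}+(1-\eta)^{1/2}\sigma_Iz_{Ik}$, where the $z_{Ik}$ are independent unit normal variables. This changes $\lambda_k$ to $\eta\lambda_k$ under all of these hypotheses. Any test for smaller eigenvalues can thus be reproduced from data with larger ones \citep[cf.][]{Blackwell}, and the optimal detection probability at fixed false-alarm probability is non-decreasing in each $\lambda_k$. \emph{It therefore lies between the values obtained by substituting the two sides of (\ref{eq:main}) for $\lambda_k$.} No weak-signal or large-array limit is involved.

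The same is true of the optimal cross-correlation SNR, with the variance taken under the uncorrelated null,
\begin{equation}\label{eq:cross}
\varrho_\times^2=\sum_{I<J}\Gamma_{IJ}^2\sum_k\frac{\lambda_k^2}{(\sigma_I^2+\lambda_k)(\sigma_J^2+\lambda_k)} ,
\end{equation}
since each term increases with $\lambda_k$.

\subsection{Supermassive black-hole binaries}

A background of circular binaries with $h_\mathrm{c}\propto Af^{-2/3}$ produces timing residuals with $S_h\propto A^2f^{-13/3}$. Suitable reference pairs are listed in table \ref{tab:pairs}. In each case, the limiting separation of the two frequencies in (\ref{eq:main}) is less than one frequency bin.

\begin{table}[h]
\centering
\caption{\label{tab:pairs}Reference pairs for a background of index $13/3$ and $m=3$. The intrinsic red noise has index $\gamma_\mathrm{r}$. The last column is the large-$k$ limit from (\ref{eq:asym}).}
\medskip
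\begin{tabular}{llll}
\hline
Noise & $(p',q')$ & $(p,q)$ & $T[f_k(p',q')-f_k(p,q)]$\\
\hline
White & $(4,0)$ & $(13/3,\,1/3)$ & $1/12$\\
White and red, $0<\gamma_\mathrm{r}\le7/3$ & $(4,0)$ & $(13/3,\,7/3)$ & $1/3$\\
White and red, $7/3<\gamma_\mathrm{r}\le13/3$ & $(4,0)$ & $(\gamma_\mathrm{r}+2,\,\gamma_\mathrm{r})$ & $(\gamma_\mathrm{r}-1)/4$\\
\hline
\end{tabular}
\end{table}

For white noise the bounds are close for every mode. We show in appendix \ref{app:b} that
\begin{equation}\label{eq:ratio}
x_k(4,0)<1.066\,x_k(13/3,1/3)\qquad\text{for all }k ,
\end{equation}
and that the two frequencies for $k=1$ both lie between $1.17/T$ and $1.25/T$. Since $g\propto A^2f^{-13/3}$, the lower bound in (\ref{eq:main}) is at least $1.066^{-13/3}$ times the upper bound.

Let $A_*$ be the amplitude needed for detection when $\lambda_k$ is replaced by $g(f_k(13/3,1/3))$. As $1.066^{13/6}<1.15$, the true threshold satisfies
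\begin{equation}
A_*\le A_\mathrm{th}\le1.15\,A_* .
\end{equation}
It is thus within $7\%$ of $1.075A_*$. This holds for any span, number of pulsars, sky positions and white-noise levels, and for any threshold on $\varrho_\times$ or on the detection and false-alarm probabilities.

\subsection{Unequal pulsars}

The SNR can also be bounded when the pulsars have different spans and differently shaped noise PSDs $S_I$, each satisfying (\ref{eq:hyp}). Let $e^I_j$ be admissible filters for pulsar $I$, orthonormal with respect to $Q_{S_h+S_I}$. On the Hilbert space with squared norm $Q_{S_h}$, define $\mathsf A_I=\sum_j|e^I_j\rangle\langle e^I_j|$. Its non-zero eigenvalues are $\epsilon_k^I=\lambda_k^I/(1+\lambda_k^I)$. The pair $IJ$ contributes the sum of its squared normalised cross-covariances to $\varrho_\times^2$, which is $\Gamma_{IJ}^2\,\mathrm{tr}(\mathsf A_I\mathsf A_J)$.

We have $\langle z|\mathsf A_I|z\rangle=\sup_K|\langle K|z\rangle|^2/Q_{S_h+S_I}[K]$, so $\mathsf A_I$ decreases if the span is shortened or noise is added. Consider a fictitious pulsar observed over the overlap of the two spans, whose noise has the larger of the two coefficients for each power law. Its operator, with eigenvalues $\epsilon_k^{IJ}$, is smaller than both $\mathsf A_I$ and $\mathsf A_J$. Combining this with von Neumann's trace inequality,
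\begin{equation}
\sum_{I<J}\Gamma_{IJ}^2\sum_k\left(\epsilon_k^{IJ}\right)^2\le\varrho_\times^2\le\sum_{I<J}\Gamma_{IJ}^2\sum_k\epsilon_k^I\epsilon_k^J .
\end{equation}
Every $\epsilon_k$ here is bounded by (\ref{eq:main}).

\subsection{The diagonal approximation}\label{sec:diag}

For identical pulsars and a weak signal, (\ref{eq:cross}) is proportional to $\sum_k\lambda_k^2$. Neglecting correlations between frequencies, as in \citet{Hazboun}, replaces this sum by $2T\int_0^\infty\rmd f\,(g\Tr)^2$. We can compare the two exactly for white noise, $m=3$ and $g\propto x^{-4}$, when (\ref{eq:main}) is an equality. Omitting the common amplitude, appendix \ref{app:b} gives
\begin{equation}\label{eq:diag}
\sum_k\lambda_k^2=1.959\times10^{-5},\qquad 2T\int_0^\infty\rmd f\;(g\Tr)^2=1.022\times10^{-5} .
\end{equation}
The approximation returns $52\%$ of the true $\varrho_\times^2$, and so overestimates the detectable amplitude by $18\%$. The discrepancy does not depend on $T$, because a weak, steep background is always detected in the lowest modes.

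\section{Concluding remarks}

A sensitivity plot remains quantitatively useful when only a few wave periods are observed. For known waveforms, the area rule is exact on average with the finite-time noise curve, and the error of the uncorrected rule is bounded by (\ref{eq:error}). For backgrounds, reading the ordinary plot at the frequencies (\ref{eq:zeros}) bounds every eigenvalue, and hence the performance of the optimal search.

We have assumed continuous sampling, Gaussian noise and known spectra, so these results do not replace a numerical calculation for an irregularly sampled data set. Fitting $r$ further linear parameters, such as those for astrometry, restricts (\ref{eq:lambda}) to a subspace of codimension at most $r$, and the $k$-th eigenvalue then lies between $\lambda_{k+r}$ and $\lambda_k$. Two cases are not fully covered: (\ref{eq:main}) does not apply if part of the noise is steeper than the background, and for a monochromatic source in mixed noise our closed-form bound (\ref{eq:super}) is one-sided.

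\appendix

\section{Band-limited functions with a power-law weight}\label{app:a}

Fix $\nu>-1$, and let $\mathcal H$ be the closure of the even members of $\D$ in the norm $\|\cdot\|_\nu$. We use the unitarity of the Hankel transform, the completeness of the Fourier--Bessel system, and standard Bessel identities \citep{Watson}.

The Hankel transform of an even $F\in\D$ is
\begin{equation}
\varphi(r)=\int_0^\infty\rmd x\;x^{\nu+1}F(x)J_\nu(xr)=\frac12\int_{-\infty}^\infty\rmd x\;x^{\nu+1}F(x)H_\nu^{(1)}(xr) ,
\end{equation}
where the last integral runs along the upper side of the real axis. For $r>1$ the contour can be closed in the upper half-plane, so $\varphi(r)=0$. Conversely, the inverse transform of a smooth $\varphi$ compactly supported in $(0,1)$ is even, entire, of type less than $1$ and rapidly decreasing. Such $\varphi$ are dense, so $\mathcal H$ consists exactly of the functions
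\begin{equation}\label{eq:hankel}
F(x)=x^{-\nu}\int_0^1\rmd r\;r\varphi(r)J_\nu(xr),\qquad\|F\|_\nu^2=\int_0^1\rmd r\;r|\varphi(r)|^2<\infty .
\end{equation}
The Cauchy--Schwarz inequality now gives (\ref{eq:kernel}).

Members of $\mathcal H$ are even, entire, of type at most $1$, and polynomially bounded on the real axis. Any function $F$ with these properties can be approximated by $F(\kappa x)\chi(\varepsilon x)\in\D$, where $\chi\in\D$ is even with $\chi(0)=1$, by letting $\varepsilon\to0$ and then $\kappa\uparrow1$. By dominated convergence and the continuity of dilations, the approximation converges in every power-law norm in which $F$ is finite.

Let $j_n$ be the positive zeros of $J_\nu$. Under (\ref{eq:hankel}), the Fourier--Bessel functions $\sqrt2J_\nu(j_nr)/J_{\nu+1}(j_n)$ become the orthonormal basis
\begin{equation}
E_n(x)=\frac{\sqrt2\,j_n\,x^{-\nu}J_\nu(x)}{j_n^2-x^2}
\end{equation}
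of $\mathcal H$. Since $E_n$ vanishes at the other zeros, the coefficient $c_n$ in $F=\sum c_nE_n$ is a fixed multiple of $F(j_n)$. For even $F\in\D$, the coefficients of $x^2F$ are therefore $j_n^2c_n$, and
\begin{equation}
\|xF\|_\nu^2=\sum_nj_n^2|c_n|^2,\qquad\|x^2F\|_\nu^2=\sum_nj_n^4|c_n|^2 .
\end{equation}
By the approximation above, each identity extends to all $F\in\mathcal H$ for which its left-hand side is finite, and the min--max values in (\ref{eq:xk}) may be computed over these $F$.

For $p-q=2$, the even part of (\ref{eq:xk}) is $\|xF\|_\nu^2/\|F\|_\nu^2$, with $2\nu+1=2m-p$. Each $\|xE_n\|_\nu$ is finite, so the min--max values are $j_n^2$.

For $p-q=4$, it is $\|x^2F\|_\nu^2/\|F\|_\nu^2$. The function $G=x^2F$ ranges over all members of $\mathcal H$ with $G(0)=0$. As $E_n(0)\propto1/j_n$, the coefficients $d_n=j_n^2c_n$ of $G$ are constrained only by $\sum d_n/j_n=0$. A stationary value $w^4$ of $\sum|d_n|^2/\sum j_n^{-4}|d_n|^2$ requires $(j_n^{-4}-w^{-4})d_n=\mu/j_n$, with a Lagrange multiplier $\mu$. We have $\mu\ne0$, since no single basis vector satisfies the constraint. The constraint then becomes
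\begin{equation}
0=\sum_n\frac{j_n^2}{j_n^4-w^4}=\frac1{4w}\left[\frac{J_{\nu+1}(w)}{J_\nu(w)}+\frac{I_{\nu+1}(w)}{I_\nu(w)}\right] ,
\end{equation}
using the partial-fraction expansions of the two ratios. This is $W_\nu(w)=0$. As an equation for $w^4$ it has only positive simple roots, and the $n$-th root $w_{\nu,n}$ lies in $(j_n,j_{n+1})$.

In both cases, odd functions $xF_1$ give the same problem with $\nu+1$ in place of $\nu$. Merging the two sequences gives (\ref{eq:zeros}).

\section{Numerical bounds}\label{app:b}

The series for $W_\nu$ is \citep{Baricz}
\begin{equation}
W_\nu(x)=2\sum_{l=0}^\infty\frac{(-1)^l(x/2)^{2\nu+4l+1}}{l!\,\Gamma(\nu+l+1)\Gamma(\nu+2l+2)} .
\end{equation}
Comparing its first three terms with the product over the zeros gives
\begin{equation}\label{eq:rayleigh}
\sum_nw_{\nu,n}^{-8}=\frac{5\nu+17}{256(\nu+1)^2(\nu+2)^2(\nu+3)^2(\nu+4)(\nu+5)} .
\end{equation}

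To prove (\ref{eq:ratio}), it suffices to show that $w_{1/2,n}/w_{1/3,n}$ and $w_{3/2,n}/w_{4/3,n}$ are less than $1.066$ for all $n$. Up to non-vanishing factors,
\begin{equation}
W_{1/2}\propto\sin x\cosh x-\cos x\sinh x,\qquad W_{3/2}\propto\sin x\left(\frac2x-\cot x-\coth x\right) .
\end{equation}
For each $n\ge1$, these change sign in $(n\pi,n\pi+\pi/4)$ and $(n\pi,n\pi+3\pi/4)$ respectively. The second also changes sign in $(\pi,1.7\pi)$. Hence
\begin{equation}\label{eq:upper}
w_{1/2,n}<\left(n+\tfrac14\right)\pi,\qquad w_{3/2,n}<\left(n+\tfrac34\right)\pi,\qquad w_{3/2,1}<1.7\pi .
\end{equation}
Keeping only the first term on the left of (\ref{eq:rayleigh}) gives $w_{1/3,1}>3.686$ and $w_{4/3,1}>5.03$. This settles $n=1$.

For $n\ge2$, put $\beta=\nu+1/2$ and $c=\nu^2-1/4$. The function $Y=x^{1/2}J_\nu$ obeys $Y''+(1-c/x^2)Y=0$. Define a continuous phase by $\cot\vartheta=Y'/Y$, with $\vartheta(j_n)=n\pi$. Then $\vartheta'=1-cx^{-2}\sin^2\vartheta$, and $\vartheta-x\to\pi/4-\nu\pi/2$ as $x\to\infty$. Integrating inwards,
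\begin{equation}
\vartheta(x)\le x+\frac\pi4-\frac{\nu\pi}2+\frac{\max(c,0)}x .
\end{equation}
At $w=w_{\nu,n}$ we have $\cot\vartheta=\beta/w+I_{\nu+1}/I_\nu$. \citet{Amos} showed that $I_{\nu+1}(x)/I_\nu(x)\le x/[\beta+(\beta^2+x^2)^{1/2}]$ for $\nu\ge0$, so $\cot\vartheta\le(1+\beta^2/w^2)^{1/2}\le1+\beta^2/(2w^2)$. Since $\vartheta$ lies in $(n\pi,n\pi+\pi)$, it follows that $\vartheta\ge n\pi+\pi/4-\beta^2/(4w^2)$. Therefore
\begin{equation}
w_{\nu,n}\ge\left(n+\frac\nu2\right)\pi-\frac{\max(c,0)}{w}-\frac{\beta^2}{4w^2} .
\end{equation}
Bessel zeros increase with the order, and the second zeros of $J_0$ and $J_1$ exceed $5.5$ and $7$. Thus $w>5.5$ for $\nu=1/3$ and $w>7$ for $\nu=4/3$, which gives
\begin{equation}
w_{1/3,n}>\left(n+\tfrac16\right)\pi-0.01,\qquad w_{4/3,n}>\left(n+\tfrac23\right)\pi-0.24 .
\end{equation}
The ratios of (\ref{eq:upper}) to these bounds decrease with $n$, and at $n=2$ they are less than $1.041$ and $1.062$. This completes the proof of (\ref{eq:ratio}).

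The first number in (\ref{eq:diag}) is the sum of (\ref{eq:rayleigh}) for $\nu=1/2$ and $\nu=3/2$. For the second, writing each term of (\ref{eq:legendre}) as the transform of the autocorrelation of a Legendre polynomial gives
\begin{equation}
\Tr_3(x)=1-\int_0^2\rmd v\left(3-\frac{9v}2+\frac{3v^3}2-\frac{3v^5}{16}\right)\cos xv .
\end{equation}
Four integrations by parts show that $x^{-4}\Tr_3(x)=\int_0^2\rmd v\,R(v)\cos xv$, where
\begin{equation}
R=-\frac2{315}\,z^5\left(63-168z+144z^2-45z^3+5z^4\right),\qquad z=1-\frac v2 .
\end{equation}
By Parseval's theorem, $(2/\pi)\int_0^\infty\rmd x\,x^{-8}\Tr_3^2=\int_0^2\rmd v\,R^2=1.022\times10^{-5}$.

\end{document}
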